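\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,top=2.5cm,right=3cm,bottom=2.5cm]{geometry}
\DeclareMathOperator{\KC}{KC}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\la}{\lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{Hypergraphs with the most Kneser colorings in the unstable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given integers $k\ge5$ and $1\le \ell<r$, let $\KC(n,r,k,\ell)$ be the largest number of $k$-colorings with $\ell$-intersecting color classes that the hyperedges of an $r$-uniform hypergraph on $n$ vertices can have. Hoppen, Kohayakawa and Lefmann proved that, for large $n$, the maximum is attained by a union of $\lceil k/3\rceil$ stars. For $r\le 2\ell-2$ they left the position of the stars open, and conjectured that any two centers share exactly $2\ell-r-1$ vertices. We prove that this conjecture holds for every $k$ if and only if $3\ell\le 2r+1$. We also find the unique extremal hypergraph, for all $\ell<r\le2\ell-2$, when $k$ is small and when $k$ is large. For intermediate $k$, we show that deciding the conjecture includes deciding the existence of finite projective planes.
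\end{abstract}

\maketitle

\section{Introduction}

All hypergraphs $H=(V,E)$ in this paper are $r$-uniform and have vertex set $[n]=\{1,\dots,n\}$. A family of sets is \emph{$\ell$-intersecting} if any two of its members have at least $\ell$ common elements. For $1\le\ell<r$, a \emph{$(k,\ell)$-Kneser coloring} of $H$ is a map $E\to[k]$ whose color classes are $\ell$-intersecting. We write $\kappa(H,k,\ell)$ for the number of these colorings and $\KC(n,r,k,\ell)$ for the maximum of $\kappa(H,k,\ell)$ over all $H$. A hypergraph attaining this maximum is \emph{extremal}.

Questions of this type go back to Erd\H{o}s and Rothschild (see~\cite{Er}), who asked which graphs have the most edge colorings without a monochromatic clique. For two and three colors and large $n$ the answer is the Tur\'an graph, by work of Yuster~\cite{Yu} and of Alon, Balogh, Keevash and Sudakov~\cite{ABKS}. The function $\KC$, which is the counterpart for the Erd\H{o}s--Ko--Rado Theorem~\cite{EKR}, was introduced by Hoppen, Kohayakawa and Lefmann~\cite{HKL}. They found the extremal hypergraphs for $k\le4$ and large $n$ (see also~\cite{HKL2}), and proved the following for more colors. Given a family $C$ of $\ell$-sets, let $H_{C,r}(n)$ consist of all $r$-subsets of $[n]$ that contain a member of $C$.

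\begin{theorem}[{\cite[Theorem 1.6]{HKL}}]\label{T:HKL}
Let $k\ge5$ and $1\le\ell<r$, and let $n$ be sufficiently large. Every extremal hypergraph is of the form $H_{C,r}(n)$ with $|C|=\lceil k/3\rceil$. If $r\ge2\ell-1$, the members of $C$ are pairwise disjoint. If $r\le2\ell-2$, any two of them share at most $2\ell-r-1$ vertices.
\end{theorem}

Clemens, Das and Tran~\cite{CDT} obtained the same description for $n\ge Ak^2r(r-\ell)$, where $A$ is an absolute constant. For $r\le2\ell-2$ this description leaves many candidates, and the problem is unstable: all of them have $(1+o(1))\KC(n,r,k,\ell)$ Kneser colorings~\cite[Theorem 1.7]{HKL}. The following was proposed for large $n$.

\begin{conjecture}[{\cite[Conjecture 6.1]{HKL}}]\label{conj}
Let $k\ge5$ and $\ell<r<2\ell$. If $H_{C,r}(n)$ is extremal, then $|t\cap t'|=2\ell-r-1$ for all distinct $t,t'\in C$.
\end{conjecture}

We say that the conjecture \emph{holds} for $(k,r,\ell)$ if, for all large $n$, every extremal hypergraph has this form. We say that it \emph{fails} if, for all large $n$, none has. Our first result determines the pairs $(r,\ell)$ for which it is true.

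\begin{theorem}\label{T:dich}
Let $\ell<r<2\ell$.
\begin{itemize}
\item[(i)] If $3\ell\le2r+1$, then Conjecture~\ref{conj} holds for every $k\ge5$.
\item[(ii)] If $3\ell>2r+1$, then Conjecture~\ref{conj} fails for some $k$.
\end{itemize}
\end{theorem}

Even where it holds, the conjecture does not determine $C$, and it is asked in~\cite{HKL} which configuration is best and whether it is unique. To state our answer we need some notation.

\begin{definition}
For $k\ge5$ and $\ell<r\le2\ell-2$, let
\[
c=\lceil k/3\rceil,\quad p=r-\ell+1,\quad q=\lfloor (r+1)/p\rfloor,\quad u=2\ell-r-1=\ell-p,\quad \la=(4/3)^p.
\]
A \emph{code} is a family of $\ell$-sets any two of which share at most $u$ vertices. Two members are \emph{adjacent} if they share exactly $u$ vertices, and the code is \emph{equidistant} if all pairs are adjacent. A code $C$ of size $c$ is \emph{extremal} if $H_{C,r}(n)$ is.
\end{definition}

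Thus $p,q\ge2$, and $q=2$ if and only if $3\ell\le2r+1$.

\begin{theorem}\label{T:unique}
Let $k\ge5$ and $\ell<r\le2\ell-2$, and let $n$ be sufficiently large. In each of the following cases the extremal hypergraph $H_{C,r}(n)$ is unique up to isomorphism.
\begin{itemize}
\item[(a)] If $c\le q$, then $C=\{Y\setminus P_1,\dots,Y\setminus P_c\}$, where $|Y|=r+1$ and the $P_i$ are disjoint $p$-subsets of $Y$.
\item[(b)] If $p\ge3$, $q\ge p+2$ and $c=q+1$, then $C$ consists of sets $Y\setminus P_1,\dots,Y\setminus P_q$ as in \textup{(a)} and a set $(Y\setminus Q)\cup\{y\}$, where $y\notin Y$ and $Q$ consists of one vertex from each of $P_1,\dots,P_{p+1}$.
\item[(c)] If $q=2$ and $(c-1)u\le\ell$, then $C$ is the equidistant code in which no vertex lies in three members.
\item[(d)] If $q=2$ and $c\ge p^2+p+2$, or if $q$ is arbitrary and $c\ge\binom{r+1}{\ell}^{10}(4/3)^\ell$, then $C$ is a \emph{sunflower}, that is, its members contain a common $u$-set and are disjoint outside it.
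\end{itemize}
\end{theorem}

Parts (a) and (c) cover all $\ell<r\le 2\ell-2$ when $5\le k\le9$, so the conjecture holds for at most nine colors. It fails for $(k,r,\ell)=(10,8,6)$; see Remark~\ref{R:ten}. The code in (b) is not equidistant, and the failure persists over a long range.

\begin{theorem}\label{T:fail}
Let $\ell<r\le2\ell-2$. Conjecture~\ref{conj} fails whenever
\[
\max\{q,\,p^2+p+1\}<c\le\la^{q-2}/(4q).
\]
\end{theorem}

With Theorem~\ref{T:unique}(a) and (d), this gives three phases.

\begin{cor}\label{C:phases}
Fix $r-\ell\ge1$. There is a constant $A$ such that, for all large $\ell$, Conjecture~\ref{conj} holds for $5\le k\le3q$, fails for $3q<k\le\ell^{-A}(4/3)^\ell$, and holds for $k\ge\ell^{A}(4/3)^\ell$.
\end{cor}

Finally, an explicit list of all triples $(k,r,\ell)$ for which the conjecture holds would determine the orders of all finite projective planes.

\begin{theorem}\label{T:plane}
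Let $p\ge3$, $k=3(p^2+p+1)$, $r=p^2+p-1$ and $\ell=p^2$. If a projective plane of order $p$ exists, then, for large $n$, every extremal code consists of the complements of the lines of such a plane, and Conjecture~\ref{conj} holds. If no such plane exists, then Conjecture~\ref{conj} fails.
\end{theorem}

All these results come from Theorem~\ref{T:second}, which gives, for all $k\ge5$ and $\ell<r\le2\ell-2$, the first term of $\kappa(H_{C,r}(n),k,\ell)$ that depends on $C$. We start by separating the colorings in which each color stays inside one star from the others, as was done for $k=4$ in~\cite{HKL}. There it was enough to bound the number of the other colorings. Here they decide the problem, and we have to count them.

Section~\ref{S:prel} collects facts about codes, and Section~\ref{S:count} contains the count. Theorems~\ref{T:unique} and~\ref{T:dich}(i) are proved in Section~\ref{S:ext}, and Theorems~\ref{T:dich}(ii), \ref{T:fail} and~\ref{T:plane} in Section~\ref{S:counter}. Section~\ref{S:final} describes what remains open.

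\section{Preliminaries}\label{S:prel}

From now on $k\ge5$ and $\ell<r\le2\ell-2$ are fixed, so that $u\ge1$, $\ell\ge3$ and $q\le\ell$. Asymptotic notation refers to $n\to\infty$.

\begin{definition}
A \emph{line} of a code is the union of two adjacent members. A subfamily with at least two members is \emph{collinear} if all of them lie in one line. If $p=2$, a subfamily with at least three members is a \emph{windmill} if there is an $\ell$-set $T$, its \emph{center}, that meets each of them in exactly $\ell-1$ vertices.
\end{definition}

A line $Y$ has $r+1$ vertices, and the members inside it have pairwise disjoint complements in $Y$, each of size $p$. So they are pairwise adjacent and there are at most $q$ of them. If there are $q$, the line is \emph{full}. Suppose that $t\cup R$ and $t\cup R'$ are lines through a member $t$, with $R$ and $R'$ disjoint from $t$. Their other members have the form $(t\setminus P)\cup R$ and $(t\setminus P')\cup R'$ with $p$-sets $P,P'\subset t$, and two such members are adjacent if and only if
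\begin{equation}\label{E:two}
|P\cap P'|=|R\setminus R'|.
\end{equation}

The members of a windmill are sets $(T\setminus\{x_i\})\cup\{y_i\}$ with distinct $x_i\in T$ and distinct $y_i\notin T$. Hence a windmill is equidistant, is not collinear, and has at most $\ell$ members. Its center is the set of vertices lying in at least two members. An adjacent pair lies in one line, and in windmills with at most four different centers. A sunflower contains no collinear triple and no windmill.

We shall use the following well-known elementary fact.

\begin{fact}\label{F:clique}
If any two sets in a family of $N$-sets share $N-1$ elements, then all of them contain a common $(N-1)$-set or all of them lie in a common $(N+1)$-set.
\end{fact}

Call an equidistant code $C$ of size $c\ge3$ \emph{trivial} if, for some set $Z$, the symmetric differences $t\triangle Z$, $t\in C$, are pairwise disjoint $p$-sets. Then $|t\setminus Z|$ is the same for all $t$. If it is $0$, then $C$ is collinear, and if it is $p$, then $C$ is a sunflower. Otherwise $c\le\ell$, no three members are collinear, and $C$ is a windmill if $p=2$.

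The next lemma is a constant-weight version of theorems of Deza~\cite{De} and van Lint~\cite{vL}; see also Hall~\cite{Ha}. We prove the form that we need. The inequality for the degrees is Deza's.

\begin{lemma}\label{L:deza}
Let $C$ be an equidistant code of size $c\ge\max\{p^2+p+1,9\}$. Then either $C$ is trivial, or $c=p^2+p+1$ and a projective plane of order $p$ exists.
\end{lemma}

\begin{proof}
Let $C=\{t_1,\dots,t_c\}$. Its incidence matrix $X$, with rows indexed by members, satisfies $XX^{\top}=pI+uJ$. Let $x$ be a vertex of degree $d$, and let $\xi$ be its column minus $d/c$ times the all-one vector. Then $\|X^\top\xi\|^2=p\|\xi\|^2$, and the $x$-coordinate of $X^\top\xi$ is $\|\xi\|^2=d(c-d)/c$. Hence $d(c-d)\le pc$. Since $2c>(p+2)^2$, we have $(p+2)(c-p-2)>pc$, so $\min\{d,c-d\}\le p+1$.

Let $Z$ be the set of vertices of degree greater than $c/2$, put $v_i=t_i\triangle Z$, and write $|v_i|=p+a_i$. As $|v_i\triangle v_j|=2p$, we have $|v_i\cap v_j|=(a_i+a_j)/2$. So the $a_i$ have the same parity and nonnegative pairwise sums. No vertex lies in more than $p+1$ of the $v_i$, whence
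\begin{equation}\label{E:deg}
\sum_{j\ne i}\frac{a_i+a_j}{2}\le p(p+a_i)\qquad\text{for every } i.
\end{equation}

Suppose the $a_i$ are even. Summing~\eqref{E:deg} shows that their mean is at most $p^2/(c-1-p)\le1$. A negative $a_i$ would make the mean at least $2(c-2)/c>1$. So all are nonnegative and at least $c/2$ are zero, and the corresponding $v_i$ are pairwise disjoint. If some $a_j\ge2$, then $v_j$ meets each of these in $a_j/2$ vertices. This gives $ca_j/4\le p+a_j$ and so $c\le2p+4$, which is false. Thus all $a_i$ vanish and $C$ is trivial.

Suppose the $a_i$ are odd, so that all but at most one are positive. For the largest $a_i$, \eqref{E:deg} gives $(c-2)(a_i+1)/2\le p(p+a_i)$. This is false for $a_i\ge3$, because $2(c-2)>p^2+3p$ and $c-2\ge2p$. So all $a_i$ equal $1$, except that one may equal $-1$. Let $\cV=\{v_i:a_i=1\}$. These $(p+1)$-sets pairwise meet in one vertex and have maximum degree at most $p+1$, so $p^2+p\le c-1\le|\cV|\le p^2+p+1$.

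If $|\cV|=p^2+p+1$, all nonzero degrees are $p+1$ and $\cV$ is a projective plane. If $|\cV|=p^2+p$, each set of $\cV$ has one vertex of degree $p$ and $p$ vertices of degree $p+1$. There are then $p+1$ vertices of degree $p$, and adding them as a new set gives a projective plane.

It remains to exclude $c=p^2+p+2$. In that case $\cV$ is a plane, on a set $U$ say, and some $v_i$ has size $p-1$. Let $\epsilon(x)=-1$ for $x\in Z$ and $\epsilon(x)=1$ otherwise, and extend $\epsilon$ additively to sets. Every $v_j$ has $\epsilon(v_j)=\delta$, where $\delta=\ell-|Z|$. Summing over the sets of $\cV$ through $x\in U$ gives $(p+1)\delta=\epsilon(U)+p\,\epsilon(x)$. So $\epsilon$ is constant on $U$, and $|\delta|=p+1>|v_i|$, a contradiction.
\end{proof}

We also need an inequality for partial shadows, a notion due to Bollob\'as and Eccles~\cite{BE}. The proof is a variant of the chain-rule argument in entropy proofs of results of Kruskal--Katona type (see~\cite{CY}). For us it matters that the binomial coefficient is not raised to a power depending on $m$.

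\begin{lemma}\label{L:shadow}
Let $\cL$ be a nonempty family of $N$-subsets of $[n]$ and $\cF$ a family of $N'$-sets, where $N'<N$. Suppose that every $Y\in\cL$ contains $m$ members of $\cF$ whose complements in $Y$ are pairwise disjoint. Then
\[
m|\cL|^{1-1/m}\le\binom{N}{N'}|\cF|.
\]
\end{lemma}

\begin{proof}
List each $Y\in\cL$ in increasing order. Among the sets of $\cL$ that agree with $Y$ in the first $j-1$ entries, let $\pi_j(Y)$ be the proportion that also agree in the $j$th. Then $\prod_j\pi_j(Y)=1/|\cL|$. For $t\in\cF$ with $t\subset Y$, let $J(t,Y)$ be the set of positions of $Y\setminus t$ in $Y$, and put $\pi(t,Y)=\prod_{j\in J(t,Y)}\pi_j(Y)$.

For the $m$ given subsets $t$ of $Y$ the sets $J(t,Y)$ are disjoint, so the product of their values $\pi(t,Y)$ is at least $1/|\cL|$. By the inequality of arithmetic and geometric means, $\sum_{t,Y}\pi(t,Y)\ge m|\cL|^{1-1/m}$.

Now fix $t$ and a set $J$ of $N-N'$ positions, and build a list from left to right. Fill the positions outside $J$ with the elements of $t$ in order. At a position in $J$, copy the entry of a uniformly random set of $\cL$ that extends the current list, and stop if there is none. Each $Y\supset t$ with $J(t,Y)=J$ is produced with probability $\pi(t,Y)$, so these values sum to at most $1$. Summing over $t$ and $J$ completes the proof.
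\end{proof}

\section{The second-order behavior of $\KC(n,r,k,\ell)$}\label{S:count}

Let $C=\{t_1,\dots,t_c\}$ be a code, and let the \emph{star} $S_i$ be the family of $r$-sets containing $t_i$. The stars are pairwise disjoint and have size $M=\binom{n-\ell}{p-1}$. We identify subsets of $[c]$ with subfamilies of $C$. There are finitely many codes of size $c$ up to isomorphism, so all estimates are uniform in $C$.

Let $a=3c-k+1\in\{1,2,3\}$, and note that $a\le c$. Among vectors of $c$ positive integers with sum at most $k-1=3c-a$, the product is largest exactly for those with $a$ entries $2$ and $c-a$ entries $3$. Let $\Sigma$ be the set of these vectors and $D=2^a3^{c-a}$ their product. The symbol $\E$ denotes the average over $(s_1,\dots,s_c)\in\Sigma$.

\begin{definition}
An $\ell$-intersecting family $\cG$ of hyperedges of $H_{C,r}(n)$ is \emph{mixed} if its \emph{support} $\{i:\cG\cap S_i\ne\emptyset\}$ has at least two elements. For $I\subseteq[c]$ with $|I|\ge2$, let
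\[
W(I)=\sum_{\cG}\E\prod_{i\in I}s_i^{-|\cG\cap S_i|},
\]
where $\cG$ runs over the mixed families with support $I$.
\end{definition}

For given $n,k,r,\ell$, the number $W(I)$ depends only on the isomorphism type of the subfamily $I$. The number of colorings with no mixed color class is
\[
\kappa_0(n)=\sum_{\substack{s_1,\dots,s_c\ge1\\ s_1+\dots+s_c\le k}}\frac{k!}{(k-s_1-\dots-s_c)!}\prod_{i=1}^c\genfrac\{\}{0pt}{}{M}{s_i},
\]
where the braces denote Stirling numbers of the second kind. It does not depend on $C$.

\begin{lemma}\label{L:count}
We have
\[
\kappa(H_{C,r}(n),k,\ell)=\kappa_0(n)+\binom ca\frac{k!}{2^a6^{c-a}}\,D^M\Big(\sum_{|I|\ge2}W(I)+o(1)\Big).
\]
\end{lemma}

\begin{proof}
Let $\cG$ be mixed and $i\in[c]$. There is a hyperedge $e\in\cG\setminus S_i$, and every hyperedge of $\cG\cap S_i$ contains a vertex of $e\setminus t_i$. Hence $|\cG|=O(n^{p-2})=o(M)$, and there are at most $\exp(O(n^{p-2}\log n))=\exp(o(M))$ mixed families.

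Consider a coloring with a mixed color class, and let $s_i$ be the number of colors that appear on $S_i$ and nowhere else. Then $s_i\ge1$ for large $n$, and $\sum s_i\le k-1$. At most $\exp(o(M))(D-1)^M=o(D^M)$ such colorings have $s\notin\Sigma$.

If $s\in\Sigma$, exactly one class $\cG$ is mixed, and the colors can be distributed in $k!/(2^a6^{c-a})$ ways. Given $\cG$ and this distribution, each $S_i\setminus\cG$ must be mapped onto its $s_i$ colors. This can be done in
\[
\big(1-\exp(-\Omega(M))\big)D^M\prod_i s_i^{-|\cG\cap S_i|}
\]
ways. Now sum over $s$ and $\cG$. The total error is $o(D^M)$.
\end{proof}

We next evaluate $W(I)$ for $p\ge3$. The main contribution comes from families of Hilton--Milner type~\cite{HM}, which have many hyperedges in one star and boundedly many in the others. Suppose that $i\in I$ and that $t_i$ is adjacent to all other members of $I$. Put
\[
\cA_i(I)=\{e\in S_i: e\cap(t_j\setminus t_i)\ne\emptyset\text{ for all }j\in I\setminus\{i\}\}.
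\]
Let $y_i(I)$ be the number of vertices common to the sets $t_j\setminus t_i$, $j\in I\setminus\{i\}$, and let $\nu=n^{p-2}/(p-2)!$. A hyperedge of $\cA_i(I)$ avoiding these vertices contains two vertices of $\bigcup_j t_j\setminus t_i$, so
\begin{equation}\label{E:A}
|\cA_i(I)|=(y_i(I)+o(1))\nu.
\end{equation}
Call a family $\cB$ \emph{admissible} if it is $\ell$-intersecting, has support $I\setminus\{i\}$, and its hyperedges in each $S_j$ are among the $p$ sets $(t_i\cup t_j)\setminus\{x\}$ with $x\in t_i\setminus t_j$. Define
\[
W_i(I)=\E\Big[(1+1/s_i)^{|\cA_i(I)|}\sum_{\cB\text{ admissible}}\ \prod_{j}s_j^{-|\cB\cap S_j|}\Big].
\]
If $t_i$ is not adjacent to all other members of $I$, put $W_i(I)=0$.

\begin{lemma}\label{L:hub}
If $p\ge3$, then $\big|W(I)-\sum_{i\in I}W_i(I)\big|\le\exp(o(\nu))$.
\end{lemma}

\begin{proof}
Let $\cG$ be mixed with support $I$. Call $i\in I$ a \emph{hub} of $\cG$ if $|e\cap t_i|=\ell-1$ for all $e\in\cG\setminus S_i$. If $i$ is not a hub, some $e\in\cG$ has $|e\cap t_i|\le\ell-2$. Every hyperedge of $\cG\cap S_i$ then contains two vertices of $e\setminus t_i$, so $|\cG\cap S_i|=O(n^{p-3})$. Hence at most $\exp(O(n^{p-3}\log n))=\exp(o(\nu))$ families have no hub.

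Let $e\in S_j$ satisfy $|e\cap t_i|=\ell-1$. The $(p-1)$-set $e\setminus t_j$ contains all but one vertex of $t_i\setminus t_j$, which has at least $p$ vertices. So $t_i$ and $t_j$ are adjacent and $e=(t_i\cup t_j)\setminus\{x\}$ for some $x\in t_i\setminus t_j$. A hyperedge of $S_i$ shares at least $\ell$ vertices with $e$ if and only if it meets $t_j\setminus t_i$.

Thus the families with hub $i$ are exactly the unions of an admissible family and a nonempty subfamily of $\cA_i(I)$. They contribute $W_i(I)-O(1)$ to $W(I)$. Only $O(1)$ families have two hubs, since all their hyperedges lie inside $\bigcup_jt_j$.
\end{proof}

\begin{definition}
Let $\mu_i=(1+1/s_i)^p-1$. For $2\le m\le c$, put
\[
\phi_m=\begin{cases}\E[\mu_1\cdots\mu_m]&\text{if }p=2,\\ m\,\E[\mathbf 1_{\{s_1=2\}}\,\mu_2\cdots\mu_m]&\text{if }p\ge3.\end{cases}
\]
A collinear family with $m$ members has \emph{weight} $w_m=\phi_m/\phi_2$. For $p=2$, a windmill with $m$ members has weight $w'_m=\E[(s_1\cdots s_m)^{-1}]/\phi_2$. All other families have weight $0$. Let $\Phi(C)$ be the total weight of the subfamilies of $C$.
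\end{definition}

Note that $\Phi(C)$ is independent of $n$. An adjacent pair has weight $1$, so a sunflower has $\Phi=\binom c2$.

\begin{theorem}\label{T:second}
Let $h=0$ if $p=2$, and $h=\binom{n-\ell}{p-1}-\binom{n-\ell-p}{p-1}$ if $p\ge3$. Put
\[
\beta(n)=\phi_2\binom ca\frac{k!}{2^a6^{c-a}}\,D^M(3/2)^h.
\]
Every code $C$ of size $c$ satisfies $\kappa(H_{C,r}(n),k,\ell)=\kappa_0(n)+(\Phi(C)+o(1))\beta(n)$. Consequently, for large $n$ every extremal code maximizes $\Phi$, and
\[
\KC(n,r,k,\ell)=\kappa_0(n)+\big(\max_C\Phi(C)+o(1)\big)\beta(n).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{L:count} and Theorem~\ref{T:HKL}, it suffices to show that $W(I)/(\phi_2(3/2)^h)$ tends to the weight of $I$.

Let $p\ge3$, so that $h=(p+o(1))\nu$. Suppose that $I$ lies in a line $Y$. Then $t_j\setminus t_i=Y\setminus t_i$ for all distinct $i,j\in I$, so $|\cA_i(I)|=h$. Any two $r$-subsets of $Y$ share at least $\ell$ vertices, so the sum over admissible families is $\prod_{j\in I\setminus\{i\}}\mu_j$. The terms with $s_i=3$ contribute only $O((4/3)^h)$ to $W_i(I)$. Hence Lemma~\ref{L:hub} gives $W(I)=(\phi_{|I|}+o(1))(3/2)^h$. If $I$ is not collinear, then $y_i(I)\le p-1$ whenever it is defined, and $W(I)=o((3/2)^h)$ by~\eqref{E:A} and Lemma~\ref{L:hub}.

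Let $p=2$. Hyperedges $e\in S_i$ and $e'\in S_j$, with $i\neq j$, share $\ell$ vertices if and only if $t_i$ and $t_j$ are adjacent and $e,e'\subset t_i\cup t_j$. So if $I$ lies in a line $Y$, a mixed family with support $I$ is obtained by choosing, for each $i\in I$, a nonempty subset of the two hyperedges of $S_i$ inside $Y$. This gives $W(I)=\phi_{|I|}$.

If $I$ is not collinear, Fact~\ref{F:clique} shows that the hyperedges of a mixed family with support $I$ contain a common $\ell$-set $T$. As the stars are disjoint, $T\notin C$. Thus $I$ is a windmill with center $T$, and the family is $\{T\cup t_i:i\in I\}$. Conversely, this family is mixed for every windmill. So $W(I)=\phi_2w'_{|I|}$ for a windmill, and $W(I)=0$ otherwise.
\end{proof}

We record some estimates for the weights. Put $\mu=\la-1$. Each $1+\mu_i$ equals $\la$ or $(9/8)^p\la$, and the second value occurs for $a\le3$ indices. In particular $\mu_i\ge\mu$, so
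\begin{equation}\label{E:w}
w_m\ge\mu^{m-2},\qquad w_3\ge7/9,\qquad\text{and}\quad w_3\ge3\mu/2>2\ \text{ if }p\ge3.
\end{equation}
The subfamilies of a collinear family with $m$ members have total weight $f(m)=\sum_{j=2}^m\binom mjw_j$. By~\eqref{E:w} and $\binom mj\ge\binom{m-2}{j-2}$, we have $f(m)\ge\la^{m-2}$. The weight per pair,
\[
g(m)=f(m)\Big/\binom m2=\sum_{j=2}^m\binom{m-2}{j-2}w_j\Big/\binom j2,
\]
is strictly increasing in $m$. For $p\ge3$, the value $\Phi(C)$ is the sum of $g(m)$ over all adjacent pairs, where $m$ is the number of members on the line of the pair, and
\begin{equation}\label{E:f}
f(m)=\frac m{\phi_2}\,\E\Big[\mathbf 1_{\{s_1=2\}}\Big(\prod_{j=2}^m(1+\mu_j)-1\Big)\Big].
\end{equation}

\section{Extremal hypergraphs}\label{S:ext}

In this section we prove Theorems~\ref{T:unique} and~\ref{T:dich}(i). Throughout, $n$ is large and $C$ is an extremal code, so $C$ maximizes $\Phi$.

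\subsection{The case $c\le q+1$}

\begin{proof}[Proof of Theorem~\ref{T:unique}(a) and (b)]
Since $1/s_i<\mu_i$, we have $w'_m<w_m$. So a subfamily with $m\ge2$ members has weight at most $w_m$, with equality only if it is collinear. If $c\le q$, a collinear code of size $c$ exists, and it is therefore the only maximizer of $\Phi$. This proves (a).

In (b) we have $\la>2$ and $q\ge5$. By~\eqref{E:f}, $f(q)/q\ge\la f(q-1)/(q-1)$, whence
\[
f(q)\ge\la\,\frac{q(q-2)}2\,g(q-1)>\binom{q+1}2g(q-1).
\]
Thus $C$ has a full line $Y$, with members $Y\setminus P_1,\dots,Y\setminus P_q$. The remaining member is $t=(Y\setminus Q)\cup R$, where $R\cap Y=\emptyset$, $|R|=\rho\ge1$, and $Q\subset Y$ has size $p+\rho$. It lies in no collinear triple, so $\Phi(C)-f(q)$ is the number of members adjacent to $t$. Now $t$ is adjacent to $Y\setminus P_i$ if and only if $|Q\cap P_i|=\rho$. This happens for at most $1+p/\rho\le p+1$ indices, and for $p+1$ indices exactly in the code described in (b).
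\end{proof}

\subsection{The case $q=2$}

Here no three members are collinear, and $u<p$. If $p=2$, then $(r,\ell)=(4,3)$, which we treat first. Three pairwise adjacent members with no common vertex form a \emph{triangle}.

\begin{lemma}\label{L:43}
If $(r,\ell)=(4,3)$ and $c\ge3$, then $C$ is equidistant and has the most triangles among the equidistant codes of size $c$. If $c\ge8$, it is a sunflower.
\end{lemma}

\begin{proof}
The members are triples, any two sharing at most one vertex, and the windmills are the triangles. If $C$ has $z$ disjoint pairs and $\tau$ triangles, then $\Phi(C)=\binom c2-z+w_3'\tau$. From $\mu_i\ge7/(3s_i)$ we get $w'_3\le9/98<1/10$.

Let $c\le7$. Of the $35$ triples of lines of the Fano plane, $28$ are triangles. By averaging, some equidistant code of size $c$ has at least $\frac45\binom c3$ triangles. As $\frac15\binom c3w'_3<1$, it follows that $z=0$, and then $C$ maximizes $\tau$ among equidistant codes.

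Let $c\ge8$. Let $x$ be a vertex of maximum degree $\Delta$, and suppose that $b=c-\Delta>0$. We show that $z>0$ and $\tau\le10z$, which gives the contradiction $\Phi(C)<\binom c2$. Each adjacent pair lies in at most four triangles. If $\Delta\le3$, there are at most $3c$ adjacent pairs, so $\tau\le4c$ and $z\ge c(c-7)/2\ge c/2$.

Let $\Delta\ge4$. A member avoiding $x$ meets at most three members through $x$, so $z\ge b(\Delta-3)$. A vertex $y\ne x$ lies in at most one member through $x$. If it lies in $b_y$ members avoiding $x$, then at most $\Delta b_y/2$ pairs meet in $y$. Hence at most $3b\Delta/2$ adjacent pairs meet outside $x$, and each triangle contains at least two of them. For $\Delta\ge5$ this gives $\tau\le3b\Delta\le10z$. For $\Delta=4$ we have $b\ge4$ and at most $6+6b$ adjacent pairs, so $\tau\le8+8b\le10z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dich}(i) and of the first case of Theorem~\ref{T:unique}(d)]
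The case $r=2\ell-1$ is part of Theorem~\ref{T:HKL}. The case $p=2$ follows from Lemma~\ref{L:43} and Theorem~\ref{T:unique}(a). If $p\ge3$, then $\Phi(C)$ is the number of adjacent pairs, so $C$ is equidistant. If moreover $c\ge p^2+p+2$, then $C$ is trivial by Lemma~\ref{L:deza}. Since $c>2p>\ell$, it is a sunflower.
\end{proof}

For $p\ge3$ and $q=2$ all equidistant codes have the same value of $\Phi$, so part (c) requires the next term.

\begin{proof}[Proof of Theorem~\ref{T:unique}(c)]
As $(c-1)u\le\ell$, there is an equidistant code $C^*$ in which every triple is a triangle, and it is unique up to isomorphism. By (a) and Lemma~\ref{L:43} we may assume that $c\ge3$ and $p\ge3$. We know that $C$ is equidistant. Suppose that $N\ge1$ of its triples are not triangles. The terms of Lemma~\ref{L:count} with $|I|=2$ are identical for $C$ and $C^*$, and we compare the others.

All triangles are isomorphic, so they have a common value $\omega$ of $W$. Let $I'=\{i,j,j'\}$ be a triangle. Then $y_i(I')=u$. Since $\ell>2u$, there is a vertex $x\in t_i\setminus(t_j\cup t_{j'})$, and deleting $x$ from $t_i\cup t_j$ and from $t_i\cup t_{j'}$ gives an admissible family. By~\eqref{E:A}, Lemma~\ref{L:hub} and symmetry,
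\[
(1/3+o(1))\,\omega=W_i(I')=\Theta\big((3/2)^{|\cA_i(I')|}\big)=(3/2)^{(u+o(1))\nu}.
\]
So $W_i(I)=o(\omega)$ whenever $y_i(I)<u$. In particular, a triple that is not a triangle contributes $o(\omega)$.

It remains to consider the pairs $(I,i)$ with $|I|\ge4$ and $y_i(I)=u$. Here the $p$-sets $t_j\setminus t_i$, $j\in I\setminus\{i\}$, share a $u$-set and are disjoint outside it. Take distinct $j,j',j''\in I\setminus\{i\}$. Then $I'=\{i,j,j'\}$ is a triangle and $\cA_i(I)\subseteq\cA_i(I')$. Moreover, $\Omega(n^{p-3})$ hyperedges of $\cA_i(I')$ avoid $t_{j''}\setminus t_i$. So $W_i(I)=o(\omega)$ if $p\ge4$.

If $p=3$, then $c\ge4$ forces $u=1$, $\ell=4$ and $c\le5$. The sets $(t_i\cup t_j)\setminus\{x\}$ and $(t_i\cup t_{j'})\setminus\{x'\}$, with $x,x'\in t_i$, now share $\ell$ vertices if and only if $x=x'$. So the admissible families correspond to the vertices of $t_i$ lying in no other member of $I$, and there are $5-|I|$ of these. The same holds for $I'$. Hence $W_i(I)=0$ if $|I|=5$, and $W_i(I)\le W_i(I')$ if $|I|=4$. There are at most $2N$ pairs $(I,i)$ of the latter kind, since $I\setminus\{i\}$ is not a triangle.

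In all cases the sum of $W(I)$ over $|I|\ge3$ is at most $\big(\binom c3-N/3+o(1)\big)\omega$ for $C$, and at least $\binom c3\omega$ for $C^*$. By Lemma~\ref{L:count}, $C$ is not extremal, a contradiction.
\end{proof}

\subsection{The case of many colors}

Let $B=\binom{r+1}\ell$ and $\Lambda=(4/3)^\ell$, and assume that $c\ge B^{10}\Lambda$. From $B\ge\binom{\ell+2}2$ and $B\ge2^p$ we get $\ell^2\le2B$, $32\ell\le B^2$ and $\la\le\sqrt B$.

Call a subfamily \emph{special} if it is a windmill, or is collinear and has at least three members. For $C'\subseteq C$, let $\Psi(C')$ be the total weight of the special subfamilies of $C'$. If $I$ is special and has $m$ members, put $\theta=\la$ if $I$ is collinear and $\theta=4/3$ if it is a windmill. Then
\begin{equation}\label{E:special}
m\le\ell,\qquad\theta^{m-1}\le\Lambda,\qquad\Psi(I)\le2m\,\theta^{m-1}.
\end{equation}
The first two bounds are clear, as $p(m-1)\le\ell$ in the collinear case. For $p\ge3$ the third follows from~\eqref{E:f}: we have $\phi_2\ge2\mu\,\E\mathbf 1_{\{s_1=2\}}$, and when $s_1=2$ the product is at most $(9/8)^{2p}\la^{m-1}\le2\mu\la^{m-1}$. For $p=2$ we have $\Psi(I)\le(9/8)^6\theta^m/\mu^2\le6\,\theta^{m-1}$.

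\begin{lemma}\label{L:psi}
Every $C'\subseteq C$ satisfies $\Psi(C')\le c|C'|/(4B)$.
\end{lemma}

\begin{proof}
Let $b=|C'|$. Fix $m\ge3$ and one of the two kinds of special families. Let $L$ be the number of maximal special subfamilies of $C'$ of this kind with exactly $m$ members. We claim that $mL^{1-1/m}\le2Bb$. For collinear families, apply Lemma~\ref{L:shadow} to their lines, with $\cF=C'$. For windmills, apply it to their centers, with $\cF$ the family of the at most $\ell b$ sets of size $\ell-1$ that lie in members of $C'$, and use $\ell^2\le2B$.

It follows that $L\le(2Bb/m)(Bc)^{1/(m-1)}$. By~\eqref{E:special} and $\theta\le\sqrt B$, these $L$ families contribute at most
\[
4Bb\,(Bc)^{\frac1{m-1}}\theta^{m-1}\le4B^2b\,c^{\frac1{m-1}}\Lambda^{\frac{m-2}{m-1}}\le4B^2bc\,(\Lambda/c)^{1/2}\le\frac{4bc}{B^3}
\]
to $\Psi(C')$. There are at most $2\ell\le B^2/16$ choices for $m$ and the kind.
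\end{proof}

\begin{proof}[Proof of the second case of Theorem~\ref{T:unique}(d)]
We have $\Phi(C)\ge\binom c2$, so by Lemma~\ref{L:psi} there are at least $\binom c2-c^2/(4B)$ adjacent pairs. Some member is therefore adjacent to at least $c/2$ others. It has $\binom\ell p\le B$ subsets of size $u$, so some $u$-set $K$ lies in $\Delta\ge c/(2B)$ members. These form a sunflower $C_0$. Let $C'=C\setminus C_0$ and $b=|C'|$.

A member of $C'$ that is adjacent to $t\in C_0$ must meet $t\setminus K$, so it is adjacent to at most $\ell$ members of $C_0$. Hence at most $b\ell$ pairs between $C'$ and $C_0$ are adjacent, and at least $b(\Delta-\ell)$ are not.

No special family lies inside $C_0$. So a special family either lies inside $C'$ or contains one of these adjacent pairs. An adjacent pair lies in at most five maximal special families, and each of them has $\Psi\le2\ell\Lambda$ by~\eqref{E:special}. With Lemma~\ref{L:psi} we obtain
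\[
0\le\Phi(C)-\binom c2\le b\Big(-\Delta+\ell+\frac c{4B}+10\ell^2\Lambda\Big)\le b\Big(22B\Lambda-\frac c{4B}\Big).
\]
The last bracket is negative, so $b=0$ and $C=C_0$.
\end{proof}

\section{Counterexamples to Conjecture~\ref{conj}}\label{S:counter}

By Theorem~\ref{T:second}, the conjecture fails as soon as some code has a larger value of $\Phi$ than every equidistant code of the same size. Lemma~\ref{L:deza} and the description of trivial codes give the following.

\begin{fact}\label{F:eq}
Let $c>q$ and $c\ge\max\{p^2+p+2,9\}$. Every equidistant code of size $c$ has $\Phi=\binom c2$, unless $p=2$, $c\le\ell$ and the code is a windmill.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{T:fail}]
The hypothesis $\la^{q-2}\ge4qc$ excludes the case $p=2$, $c=8$, so $c\ge9$. Let $C$ consist of the members of $\lfloor c/q\rfloor$ vertex-disjoint full lines and of further members that are disjoint from all others. Then
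\[
\Phi(C)\ge\frac c{2q}\,\la^{q-2}>\binom c2.
\]
By Fact~\ref{F:eq}, it remains to compare $C$ with a windmill $C'$ when $p=2$ and $c\le\ell\le2q-1$. Put $\gamma=(9/8)^a$, so that $\prod_{i=1}^c(1+1/s_i)=(4/3)^c\gamma$. Since $\mu_i\le5/4$, we have
\[
\phi_2\Phi(C')\le\tfrac{25}{16}\tbinom c2+(4/3)^{2q-1}\gamma.
\]
On the other hand, Jensen's inequality gives
\[
\phi_2\Phi(C)\ge\E\prod_{i=1}^q(1+1/s_i)^2-1-\tfrac54q\ge\big((4/3)^c\gamma\big)^{2q/c}-1-\tfrac54q\ge(4/3)^{2q}\gamma-qc.
\]
So $\phi_2(\Phi(C)-\Phi(C'))\ge\la^q/4-3qc\ge(\la^2-3)qc>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dich}(ii)]
Here $q\ge3$, that is, $\ell\ge2p$. In each case we construct a code, and take $k=3c$, where $c$ is its size. If the sets described have fewer than $\ell$ vertices, we add the same new vertices to all of them. A code with $z$ nonadjacent pairs and $N_3$ collinear triples has $\Phi\ge\binom c2-z+w_3N_3$. In Cases 1--4, Fact~\ref{F:eq} applies and $c>\ell$ if $p=2$, so it suffices to check that $w_3N_3>z$. For this we use~\eqref{E:w}.

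\smallskip\noindent
\emph{Case 1: $\binom{q+1}2\ge p^2+p+2$.} Take $q+1$ disjoint $p$-sets and all unions of $q-1$ of them. Then $c=\binom{q+1}2$, $z=3\binom{q+1}4$ and $N_3=(q+1)\binom q3=4\binom{q+1}4$, while $w_3>3/4$. If $p=2$, then $c\ge10$ and $c>2q-1\ge\ell$.

\smallskip
In the other cases we may assume that $\binom{q+1}2<p^2+p+2$. In particular $q<p^2+p+2$, and $\ell\le5$ if $p=2$.

\smallskip\noindent
\emph{Case 2: $p\ge5$.} Take $2p-1$ disjoint $p$-sets and all unions of two of them. Then $c=(2p-1)(p-1)\ge p^2+p+2$, $N_3=\binom{2p-1}3$ and $z=3\binom{2p-1}4=\frac32(p-2)N_3$. As $(4/3)^p>p-1$ for $p\ge5$, we have $w_3>\frac32(p-2)$.

\smallskip\noindent
\emph{Case 3: $p\in\{2,4\}$.} Take the $c=8p-2$ hyperplanes of the binary affine space with $4p$ points. Only the $z=c/2$ complementary pairs are nonadjacent. An adjacent pair and its symmetric difference form a collinear triple, so $N_3=c(c-2)/6\ge4z$.

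\smallskip\noindent
\emph{Case 4: $p=3$ and $\ell\ge8$.} We use as vertices the twelve lines of the affine plane of order $3$, with parallel classes $G_1,\dots,G_4$. For each of the nine points $x$, let $t_x$ be the set of the eight affine lines that miss $x$. These sets are pairwise adjacent, and each affine line gives a collinear triple.

For five of the six pairs $\{i,j\}\subset[4]$, including $\{1,2\}$ and $\{1,3\}$, add a member $t_{ij}=G_i\cup G_j\cup\{L_{ij},y_{ij}\}$. Here the $y_{ij}$ are distinct new vertices and $L_{ij}$ is an affine line outside $G_i\cup G_j$, with $L_{12}\in G_3$ and $L_{13}\in G_2$. Then $|t_{ij}\cap t_x|$ is $4$ if $x\in L_{ij}$ and $5$ otherwise. Two new members share at most five vertices, and $t_{12}$ and $t_{13}$ share five. So we have a code with $c=14$, $N_3\ge12$ and $z\le15+9=24$, while $w_3>2$.

\smallskip\noindent
\emph{Case 5: $p=3$ and $\ell\in\{6,7\}$.} Take four disjoint triples and all $c=6$ unions of two of them. This code has $\Phi=12+4w_3$.

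Suppose that a member $t$ of an equidistant code lies in two collinear triples. As $q=3$, their lines are distinct. By~\eqref{E:two}, $t$ contains disjoint triples $P_1,P_2$ and disjoint triples $P'_1,P'_2$ such that all four sets $P_i\cap P'_j$ have the same positive size. This size must be $1$, so the four triples cover $8>\ell$ vertices, which is impossible. Hence an equidistant code of size $6$ has at most two collinear triples, and $\Phi\le15+2w_3<12+4w_3$.
\end{proof}

\begin{remark}\label{R:ten}
Let $(k,r,\ell)=(10,8,6)$, so that $c=4$ and $p=u=3$. A collinear triple covers each vertex of its line exactly twice. By parity, no fourth set meets each of its members in three vertices. So equidistant codes have $\Phi=6$. For disjoint triples $P_1,\dots,P_4$, the code $\{P_1\cup P_2,\,P_1\cup P_3,\,P_2\cup P_3,\,P_1\cup P_4\}$ has $\Phi=5+w_3>7$. Thus the conjecture fails.
\end{remark}

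\begin{proof}[Proof of Theorem~\ref{T:plane}]
Here $q=p+1$ and $c=p^2+p+1$. Every code has $\Phi\le\binom c2g(q)$, with equality if and only if every two members lie on a full line. The complements of the lines of a projective plane of order $p$ have this property.

So if a plane exists, an extremal code $C$ has this property too. Its members and lines then form a $2$-$(p^2+p+1,p+1,1)$ design, and hence any two lines contain a common member $t$. The sets $P$ belonging to a full line through $t$ partition $t$ into $p$ parts, so~\eqref{E:two} gives $p=p\,|R\setminus R'|$. Thus any two lines share $r$ vertices. The lines cannot all contain the same $r$-set, since every member lies on two lines and would be inside this set. By Fact~\ref{F:clique} they lie in a set $U$ of $r+2=p^2+p+1$ vertices. The $p^2+p+1$ sets $U\setminus t$, $t\in C$, have size $p+1$ and pairwise meet in one vertex, so they are the lines of a projective plane.

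If no plane of order $p$ exists, then $p\ge6$. By Lemma~\ref{L:deza} every equidistant code is trivial, and so has $\Phi=\binom c2$. Since $\la^{q-2}\ge5^{p-1}\ge4qc$, the code in the proof of Theorem~\ref{T:fail} has a larger value.
\end{proof}

\section{Open problems and concluding remarks}\label{S:final}

We have determined the pairs $(r,\ell)$ for which Conjecture~\ref{conj} holds for every $k$. For each pair with $\ell<r\le2\ell-2$, we have also found the unique extremal hypergraph for all but finitely many $k$. For the remaining values we have not identified the extremal codes. We know that they are among the solutions of the finite problem of maximizing $\Phi$, and Theorem~\ref{T:plane} shows that this problem contains the existence problem for projective planes.

Three questions seem more accessible. First, Corollary~\ref{C:phases} locates the second change of phase only up to a factor polynomial in $\ell$, and the gap is larger when $r-\ell$ grows with $\ell$. It would be interesting to find the order of the largest $k$ for which the sunflower is not extremal. Second, we do not know whether the extremal hypergraph is always unique. A natural test case is Theorem~\ref{T:plane} with $p=9$, where several nonisomorphic planes give the same value of $\Phi$. Third, we have not estimated how large $n$ must be, and one may ask whether a polynomial bound like that of~\cite{CDT} suffices.

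\end{document}
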